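\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Orbit equivalence with finitely many ergodic measures]{Orbit equivalence of Cantor minimal systems with finitely many ergodic measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Sun proved that orbit equivalence of Cantor minimal systems with finitely many ergodic measures is Borel bireducible with $=^+$, and that so is its restriction to regular $\{0,1\}$-Toeplitz subshifts. We give a short proof. For the upper bound we show that the countable set of rotation sets is a complete invariant. For the lower bound we replace their inductive construction by one formula on the $3$-adic integers. The same method shows that orbit equivalence of minimal subshifts of topological rank $K$ is not virtually treeable for any $K\geq 3$.
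\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Borel complexity of classifying, up to orbit equivalence, the Cantor minimal systems that have finitely many ergodic measures.

Complexity is measured by Borel reducibility. For equivalence relations $E$ and $F$ on Borel spaces we write $E\leq_B F$ if some Borel map $\Theta$ satisfies $xEy\iff\Theta(x)F\Theta(y)$. The two relations are {\em Borel bireducible} if also $F\leq_B E$. Our benchmark is the relation $=^+$, which holds between two sequences in $2^\N$ when they enumerate the same set.

A {\em Cantor minimal system} $(X,\varphi)$ is a homeomorphism $\varphi$ of a Cantor set $X$ with all orbits dense. Two such systems are {\em orbit equivalent} if a homeomorphism maps the orbits of one onto the orbits of the other. Let $\M_\varphi$ be the set of $\varphi$-invariant Borel probability measures. Let $D_\varphi$ be the group of functions on $\M_\varphi$ of the form
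$$ \hat g(\mu)=\int g\,d\mu,\qquad g\in C(X,\Z). $$
Its positive cone consists of $0$ and the strictly positive functions, and its order unit is $1$. This is the dimension group of $\varphi$ modulo infinitesimals \cite[Theorem 1.13]{GPS}, and it classifies the systems as follows.

\begin{theorem}[Giordano--Putnam--Skau {\cite[Theorem 2.2]{GPS}}]\label{thm:GPS}
For Cantor minimal systems $(X,\varphi)$ and $(Y,\psi)$, each of the following is equivalent to orbit equivalence:
\begin{enumerate}
\item[\rm (1)] $D_\varphi$ and $D_\psi$ are isomorphic as ordered groups with unit.
\item[\rm (2)] Some homeomorphism $h\colon X\to Y$ satisfies $h_*\M_\varphi=\M_\psi$.
\end{enumerate}
\end{theorem}

Melleray \cite{Mel} showed that orbit equivalence, even of Toeplitz subshifts, is as complex as isomorphism of countable structures. Gao, Li and Sun determined what happens when there are only finitely many ergodic measures. Our purpose is to give a simpler proof of their theorem.

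\begin{theorem}[Gao--Li--Sun {\cite[Theorem 1.3]{GLS}}]\label{thm:main}
On each of the following classes, orbit equivalence is Borel bireducible with $=^+$:
\begin{enumerate}
\item[\rm (i)] Cantor minimal systems with finitely many ergodic measures.
\item[\rm (ii)] Uniquely ergodic Cantor minimal systems.
\item[\rm (iii)] Uniquely ergodic minimal subshifts.
\item[\rm (iv)] Regular Toeplitz subshifts.
\item[\rm (v)] Regular $\{0,1\}$-Toeplitz subshifts.
\end{enumerate}
\end{theorem}

Most of the proof in \cite{GLS} goes into the lower bound. There an $\mathcal S$-adic subshift is built by an induction that carries six hypotheses and solves a perturbed linear system at each stage. We instead define the Toeplitz sequence by the formula \eqref{eq:f}, in which every symbol is one bit of the input or its negation. Its invariant is computed from a geometric series and a symmetry. For the upper bound, \cite{GLS} selects the ergodic measures in a Borel way and then applies a theorem of Hjorth, Kechris and Louveau \cite{HKL}. We write down a countable set that is a complete invariant, so neither step is needed. Beyond textbook facts, our proof uses only Theorem~\ref{thm:GPS} and the minimality and unique ergodicity of regular Toeplitz subshifts \cite{JK}. Both are also used in \cite{GLS}.

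Several of the ideas have a history. As in \cite{GLS}, we store a countable set of rationally independent reals in the measures of clopen sets. Kaya \cite{Kaya} did this earlier with codings of irrational rotations, in order to study conjugacy. The description of Toeplitz sequences by functions on odometers is standard \cite{DD,BJL}, and hypothesis (a) of Proposition~\ref{prop:code} is a form of the separated holes condition (see \cite{DKL}). That proposition is analogous to the computation for Denjoy systems by Putnam, Schmidt and Skau \cite{PSS}. Rotation sets are also classical (see \cite{Zie}). General theorems realizing dimension groups by Toeplitz subshifts are proved in \cite{Sug,Hoy}; we do not use them.

Our method also applies to the relation $R_K$ of orbit equivalence on minimal subshifts of topological rank $K$.

\begin{theorem}\label{thm:rank}
For $K\geq2$, $R_K$ is virtually countable and not smooth, and $R_2$ is virtually amenable. For $K\geq 3$, $R_K$ is not virtually treeable, and hence not virtually hyperfinite.
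\end{theorem}

The first sentence is due to \cite{GLS}, where virtual hyperfiniteness is ruled out for $K\geq4$ and virtual treeability for $K\geq5$.

Section~\ref{sec:2} fixes conventions, and Section~\ref{sec:3} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:4}, which is not needed for that proof, establishes Theorem~\ref{thm:rank}.

\section{Preliminaries}\label{sec:2}

\subsection{Borel equivalence relations}
We refer to \cite{Kec} for descriptive set theory. All uncountable Polish spaces are Borel isomorphic, so any of them may replace $2^\N$ in the definition of $=^+$. For a Polish space $Y$, let $\calK(Y)$ be the Polish space of its nonempty compact subsets. The Borel structure of $\calK(Y)$ is generated by the sets $\{P\colon P\cap C\neq\varnothing\}$ with $C$ closed, and also by those with $C$ open.

The following terms are needed only for Theorem~\ref{thm:rank}. An equivalence relation is {\em smooth} if it is Borel reducible to equality on $2^\N$. It is {\em virtually countable} if it is Borel reducible to a Borel equivalence relation with countable classes. It is {\em virtually amenable}, {\em hyperfinite} or {\em treeable} if the latter relation can be chosen with that property; see \cite{JKL}.

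\subsection{The space of Cantor minimal systems}
Let $\calC=2^\N$. Cantor minimal systems are coded by the Polish space $M(\calC)$ of minimal homeomorphisms of $\calC$, with the topology of uniform convergence. A class of systems is identified with the set of elements of $M(\calC)$ conjugate to its members, and carries the relative Borel structure.

The shift is given by $(\sigma x)(k)=x(k+1)$. We write $X_x$ for the orbit closure of $x\in\{0,1\}^\Z$. If $X_x$ is infinite and minimal, then it is a Cantor minimal system, and it has a code in $M(\calC)$ that is a Borel function of $x$. We recall the standard reason. The set $X_x$ meets an open set exactly when some $\sigma^kx$ lies in it, so $x\mapsto X_x$ is Borel. After enumerating $\Z$, a perfect subshift $X$ is the set of branches of a binary tree, and following the splitting nodes gives a homeomorphism $\kappa\colon\calC\to X$. Each output coordinate of $\kappa^{-1}\sigma\kappa$ is determined, as a function on $\calC$, by finitely many levels of the tree. So $\kappa^{-1}\sigma\kappa$ depends continuously on $X$.

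\section{Systems with finitely many ergodic measures}\label{sec:3}

Each class in Theorem~\ref{thm:main} contains the next. The theorem therefore follows from an upper bound for (i), which is Theorem~\ref{thm:upper}, and a lower bound for (v), which is Theorem~\ref{thm:lower}.

If $\mu_1,\dots,\mu_n$ are the ergodic measures of $(X,\varphi)$, put
$$ \Gamma_\varphi=\{(\hat g(\mu_1),\dots,\hat g(\mu_n))\colon g\in C(X,\Z)\}\subseteq\R^n. $$
As in \cite{GLS}, we use Theorem~\ref{thm:GPS} in the following form.

\begin{lemma}\label{lem:Gamma}
Two Cantor minimal systems $\varphi,\psi$ with exactly $n$ ergodic measures are orbit equivalent if and only if a permutation of the coordinates maps $\Gamma_\varphi$ onto $\Gamma_\psi$.
\end{lemma}

\begin{proof}
A homeomorphism as in Theorem~\ref{thm:GPS} (2) matches the extreme points of $\M_\varphi$ with those of $\M_\psi$, which gives the permutation. Conversely, $\M_\varphi$ is the convex hull of the $\mu_i$. So $D_\varphi$ is isomorphic to $\Gamma_\varphi$ with the strict coordinatewise order and the unit $(1,\dots,1)$. Permutations preserve both, and Theorem~\ref{thm:GPS} (1) applies.
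\end{proof}

\subsection{The upper bound}
For $\varphi\in M(\calC)$, the {\em rotation set} of $G\in C(\calC,\Z^m)$ is the compact convex set
$$ P_\varphi(G)=\left\{\int G\,d\mu\colon\mu\in\M_\varphi\right\}\subseteq\R^m. $$
Let $\Rot(\varphi)=\{P_\varphi(G)\colon m\geq1,\ G\in C(\calC,\Z^m)\}$. This is a countable subset of the Polish space $\bigsqcup_m\calK(\R^m)$.

\begin{lemma}\label{lem:Borel}
For each $G$, the map $\varphi\mapsto P_\varphi(G)$ is Borel.
\end{lemma}

\begin{proof}
Let $C\subseteq\R^m$ be closed. The pairs $(\varphi,\mu)$ with $\varphi_*\mu=\mu$ and $\int G\,d\mu\in C$ form a closed set. The space of probability measures on $\calC$ is compact, so the projection $\{\varphi\colon P_\varphi(G)\cap C\neq\varnothing\}$ is closed.
\end{proof}

\begin{theorem}\label{thm:upper}
The systems with finitely many ergodic measures form a Borel subset of $M(\calC)$. Two of them, $\varphi$ and $\psi$, are orbit equivalent if and only if $\Rot(\varphi)=\Rot(\psi)$. Hence $\varphi\mapsto(P_\varphi(G))_G$ is a Borel reduction of their orbit equivalence to $=^+$.
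\end{theorem}

\begin{proof}
List $C(\calC,\Z)$ as $g_1,g_2,\dots$ and put $G_m=(g_1,\dots,g_m)$. Distinct ergodic measures $\mu_1,\dots,\mu_n$ of $\varphi$ are mutually singular, hence linearly independent, and measures are determined by their values on clopen sets. So for large $m$ the $n$ vectors $\int G_m\,d\mu_i$ are linearly independent. If $\varphi$ has no other ergodic measures, then every $P_\varphi(G)$ is the convex hull of the $n$ points $\int G\,d\mu_i$. Thus the number of ergodic measures, finite or infinite, is
$$ 1+\sup\{\dim P\colon P\in\Rot(\varphi)\}. $$
Affine dimension is lower semicontinuous on $\calK(\R^m)$, so the first assertion follows from Lemma~\ref{lem:Borel}.

If $h$ is as in Theorem~\ref{thm:GPS} (2), then $P_\psi(G)=P_\varphi(G\circ h)$ for all $G$. So orbit equivalence implies $\Rot(\varphi)=\Rot(\psi)$.

Conversely, let $\Rot(\varphi)=\Rot(\psi)$. Then $\varphi$ and $\psi$ have equally many ergodic measures, say $\mu_1,\dots,\mu_n$ and $\nu_1,\dots,\nu_n$. For large $m$, $P_\varphi(G_m)$ is a simplex with the $n$ vertices $\int G_m\,d\mu_i$. It equals some $P_\psi(G)$, which is the convex hull of the $n$ points $\int G\,d\nu_i$. These points must be the same vertices in some order. Hence a permutation of the coordinates sends all the vectors $(\hat g_j(\mu_1),\dots,\hat g_j(\mu_n))$, $j\leq m$, into $\Gamma_\psi$. One permutation $\pi$ serves for infinitely many $m$, so $\pi\Gamma_\varphi\subseteq\Gamma_\psi$. By symmetry there is a permutation $\pi'$ with
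$$ \pi'\pi\Gamma_\varphi\subseteq\pi'\Gamma_\psi\subseteq\Gamma_\varphi. $$
Since $\pi'\pi$ has finite order, both inclusions are equalities. Now apply Lemma~\ref{lem:Gamma}.
\end{proof}

\subsection{The lower bound}
For a two-sided sequence $x$ over a finite alphabet, let $\mathrm{Per}_p(x)$ be the set of $k$ such that $x$ is constant on $k+p\Z$. The sequence $x$, and its orbit closure, are {\em Toeplitz} if the sets $\mathrm{Per}_p(x)$, $p\geq1$, cover $\Z$. They are {\em regular} if moreover the densities of these sets have supremum $1$. A regular Toeplitz subshift is minimal and uniquely ergodic \cite{JK}. If $\mu$ is its invariant measure, we write
$$ \Gamma(x)=\left\{\int g\,d\mu\colon g\in C(X_x,\Z)\right\}. $$
By Lemma~\ref{lem:Gamma}, this subgroup of $\R$ is a complete invariant for orbit equivalence of infinite regular Toeplitz subshifts.

Let $\Z_3$ be the ring of $3$-adic integers, $v$ its valuation and $\lambda$ its Haar probability measure. An {\em $n$-ball} is a coset of $3^n\Z_3$; it has measure $3^{-n}$. Any two balls are nested or disjoint.

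Suppose $u$ is a bounded real function, defined and locally constant outside a countable closed subset of $\Z_3$. The union of the $N$-balls on which $u$ is defined and constant increases with $N$ to the domain of $u$. So the proportion of such balls tends to $1$, and Riemann sums converge:
\begin{itemize}
\item[(R)] Given a ball $B$, pick one point of the domain of $u$ in each $N$-ball inside $B$. As $N\to\infty$, the average of $u$ over these points tends to the mean of $u$ on $B$, uniformly in the choice of points.
\end{itemize}

\begin{proposition}\label{prop:code}
Let $H\subseteq\Z_3$ be countable and closed, let $\omega\in\Z_3\setminus H$, and let $f\colon\Z_3\setminus H\to\{0,1\}$ be locally constant. Assume that
\begin{enumerate}
\item[\rm (a)] no two distinct points of $H\cup\{\omega\}$ differ by an element of $\Z$;
\item[\rm (b)] for each large $n$, the mean of $f$ on some $n$-ball differs from its mean on every other $n$-ball.
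\end{enumerate}
Put $x(k)=f(\omega+k)$ for $k\in\Z$. Then:
\begin{enumerate}
\item[\rm (1)] $x$ is a regular Toeplitz sequence.
\item[\rm (2)] For each large $n$ there is a clopen $U_n\subseteq X_x$ with $\sigma^kx\in U_n\iff 3^n\mid k$. In particular $X_x$ is infinite.
\item[\rm (3)] $\Gamma(x)$ is generated by the numbers $\lambda(B)$ and $\int_Bf\,d\lambda$, where $B$ is a ball.
\end{enumerate}
\end{proposition}

\begin{proof}
After a translation we may assume that $\omega=0$.

(1) If $f$ is defined and constant on $k+3^N\Z_3$, then $k\in\mathrm{Per}_{3^N}(x)$. Every integer lies in such a ball, and the proportion of such $N$-balls tends to $1$.

(2) Let $m(k)$ be the mean of $f$ on $k+3^n\Z_3$. By (b) there are $r\in\Z$ and $\delta>0$ with $|m(r+k)-m(r)|\geq2\delta$ whenever $3^n\nmid k$. By (R), for large $N$ the function
$$ A(y)=3^{-N}\sum_{0\leq i<3^N}y(r+3^ni) $$
satisfies $|A(\sigma^kx)-m(r+k)|<\delta$ for all $k$. Take $U_n=\{y\in X_x\colon|A(y)-m(r)|<\delta\}$.

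(3) By unique ergodicity, the invariant measure $\mu$ satisfies
\begin{equation}\label{eq:avg}
\int g\,d\mu=\lim_{N\to\infty}3^{-N}\sum_{0\leq k<3^N}g(\sigma^kx),\qquad g\in C(X_x,\Z).
\end{equation}
Let $B=s+3^n\Z_3$, with $s\in\Z$ and $n$ large. By (2), \eqref{eq:avg} and (R), the clopen sets $\sigma^sU_n$ and $\{y\in\sigma^sU_n\colon y(0)=1\}$ have measures $\lambda(B)$ and $\int_Bf\,d\lambda$. Every ball is a finite disjoint union of such balls, so $\Gamma(x)$ contains all the listed numbers.

Conversely, write $g\in C(X_x,\Z)$ as $g(y)=\Phi(y(-L),\dots,y(L))$ with $\Phi\colon\{0,1\}^{2L+1}\to\Z$, and put
$$ u(z)=\Phi(f(z-L),\dots,f(z+L)). $$
Then $g(\sigma^kx)=u(k)$, so $\int g\,d\mu=\int u\,d\lambda$ by \eqref{eq:avg} and (R). For any $z\in\Z_3$, at most one of $z-L,\dots,z+L$ lies in $H$, by (a). Hence $z$ lies in a ball on which all but at most one of the functions $f(\cdot+j)$, $|j|\leq L$, are constant. By compactness, finitely many such balls partition $\Z_3$. Since $f$ takes only the values $0$ and $1$, on each of these balls $B$ we have $u=c+d\,f(\cdot+j)$ for some integers $c,d,j$. Therefore
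$$ \int_Bu\,d\lambda=c\,\lambda(B)+d\int_{B+j}f\,d\lambda. $$
Summing over the partition writes $\int g\,d\mu$ as an integer combination of the listed numbers.
\end{proof}

For $a\in2^\N$ let $t(a)=\sum_{i\geq0}2a(i)3^{-i-1}$. The set $\{z\colon v(z)=i\}$ has measure $2\cdot3^{-i-1}$, so for every $m\geq 0$,
\begin{equation}\label{eq:t}
\int_{3^m\Z_3}a(v(z))\,d\lambda(z)=\sum_{i\geq m}2a(i)3^{-i-1}\in t(a)+\Z[1/3].
\end{equation}
We need a perfect set on which these numbers are independent. Lacunary constructions of this kind go back to von Neumann \cite{vN}.

\begin{lemma}\label{lem:indep}
There is a Cantor set $I\subseteq2^\N$ such that $1$ and the numbers $t(a)$, $a\in I$, are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Label the nodes of the full binary tree by distinct squares. Let $I$ consist of the indicator functions of the label sets of the branches. These sets are infinite, and any two have finite intersection. Suppose that $\sum_jq_jt(a_j)\in\Z$ for a nonempty finite family of distinct $a_j\in I$ and nonzero integers $q_j$. Then $\sum_l b_l3^{-l^2}\in\Z$, where the integers $b_l=2\sum_jq_ja_j(l^2)$ are bounded and infinitely many are nonzero. The numbers $r_m=\sum_{l>m}b_l3^{m^2-l^2}$ are integers tending to $0$, so they vanish for large $m$. Then so does $b_{m+1}=3^{2m+1}r_m-r_{m+1}$, a contradiction.
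\end{proof}

\begin{theorem}\label{thm:lower}
There is a Borel reduction from $=^+$ to orbit equivalence of regular $\{0,1\}$-Toeplitz subshifts.
\end{theorem}

\begin{proof}
We regard $=^+$ as a relation on $I^\N$. Fix a unit $\theta$ of $\Z_3$ with $\theta\notin\Q$, and put
$$ h_n=3^n\theta,\qquad B_n=h_n+3^{n+1}\Z_3,\qquad H=\{0\}\cup\{\pm h_n\colon n\geq0\},\qquad\omega=2\theta. $$
The set $H$ is closed because $h_n\to0$. The balls $B_n$ and $-B_n$ partition $\{z\colon v(z)=n\}$. So, given $(a_n)\in I^\N$, we can define a locally constant function $f\colon\Z_3\setminus H\to\{0,1\}$ by
\begin{equation}\label{eq:f}
f(z)=a_n\bigl(v(z-h_n)\bigr),\qquad f(-z)=1-f(z)\qquad\text{for }z\in B_n\setminus\{h_n\}.
\end{equation}
Let $x(k)=f(\omega+k)$. Each $x(k)$ depends on one fixed bit of $(a_n)$, so the map $(a_n)\mapsto x$ is continuous.

Hypothesis (a) of Proposition~\ref{prop:code} holds because $0$, $\pm h_n$ and $\omega$ are distinct integer multiples of $\theta\notin\Q$. Next we integrate $f$ over a ball $B$. A ball not containing $0$ lies in one of the balls $\pm B_n$, so there are three cases.
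\begin{itemize}
\item If $0\in B$, then $B=-B$. The symmetry in \eqref{eq:f} gives $\int_Bf\,d\lambda=\lambda(B)/2$.
\item If $B\subseteq\pm B_n$ and $\pm h_n\notin B$, then $v(z\mp h_n)$ is constant on $B$, and so is $f$.
\item If $B\subseteq\pm B_n$ and $\pm h_n\in B$, then $\int_Bf\,d\lambda\in\pm t(a_n)+\Z[1/3]$ by \eqref{eq:t}.
\end{itemize}
Thus the mean of $f$ is $1/2$ on the balls containing $0$, and is $0$, $1$ or irrational on all other balls. This proves (b). By Proposition~\ref{prop:code}, $X_x$ is an infinite regular Toeplitz subshift and
$$ \Gamma(x)=\tfrac12\Z[1/3]+\sum_{n}\Z\,t(a_n). $$
This group depends only on the set $\{a_n\colon n\in\N\}$. It also determines that set, which by Lemma~\ref{lem:indep} equals $\{a\in I\colon t(a)\in\Gamma(x)\}$. By Lemma~\ref{lem:Gamma}, $(a_n)\mapsto X_x$ is the required reduction.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Subshifts of finite topological rank}\label{sec:4}

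A {\em Kakutani--Rokhlin partition} of $(X,\varphi)$ with $K$ towers is a clopen partition of the form $\{\varphi^jV_i\colon1\leq i\leq K,\ 0\leq j<\ell_i\}$. Its {\em base} is $\bigcup_iV_i$. The {\em topological rank} is the least $K$ for which there is a refining sequence of such partitions, each with at most $K$ towers, that generates the topology and whose bases decrease to a point. By \cite{HPS} this agrees with the definition by Bratteli diagrams.

Finitely many functions $g\in C(X,\Z)$ are all constant on the atoms of one partition in the sequence. The corresponding $\hat g$ are then integer combinations of the functions $\mu\mapsto\mu(V_i)$. Hence
\begin{equation}\label{eq:rank}
\dim_\Q\Q D_\varphi\leq\text{the topological rank of }\varphi.
\end{equation}

\subsection{Upper bounds}
The following proof is that of \cite[Section 4.1]{GLS}, restated with rotation sets.

\begin{theorem}\label{thm:rankupper}
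Each $R_K$ is virtually countable, and $R_2$ is virtually amenable.
\end{theorem}

\begin{proof}
We have $\hat g=0$ if and only if $P_\varphi(g)=\{0\}$. So each rational linear relation among the functions $\hat g$ is a Borel condition on $\varphi$. In particular $L=\dim_\Q\Q D_\varphi$ is a Borel invariant, and $L\leq K$ by \eqref{eq:rank}. We treat each value of $L$ separately.

In a fixed enumeration, take the first $G=(g_1,\dots,g_L)$ with $g_1=1$ for which the $\hat g_i$ form a basis of $\Q D_\varphi$. Assign to $\varphi$ the pair
$$ P=P_\varphi(G),\qquad S=\Bigl\{q\in\Q^L\colon\sum_iq_i\hat g_i\in D_\varphi\Bigr\}. $$
This assignment is Borel. The group $D_\varphi$ is isomorphic to $S$ with unit $e_1=(1,0,\dots,0)$, where $q>0$ means that $q\cdot p>0$ for all $p\in P$.

Let the group of matrices $A\in\GL(L,\Q)$ with $e_1A=e_1$ act by $(P,S)\mapsto(AP,SA^{-1})$. Pairs in one orbit describe isomorphic ordered groups with unit. Conversely, a homeomorphism as in Theorem~\ref{thm:GPS} (2) transports the basis chosen for $\psi$ to a basis for $\varphi$, and the change of basis is such a matrix $A$. So we have a Borel reduction to the orbit relation of a countable group. For $L\leq2$ this group is solvable, hence amenable.
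\end{proof}

\subsection{Lower bounds}
Let $d=K-1\geq1$. Let $\Omega$ be the set of $t\in(0,1)^d$ such that $1,t_1,\dots,t_d$ are linearly independent over $\Q$.

\begin{proposition}\label{prop:rank}
There is a Borel map $t\mapsto x_t$ from $\Omega$ to the regular $\{0,1\}$-Toeplitz sequences such that $\Gamma(x_t)=\Z[1/3]+\sum_j\Z t_j$ and $X_{x_t}$ has topological rank exactly $K$.
\end{proposition}

\begin{proof}
Define $\rho\colon\Z_3\to[0,1]$ by $\rho(\sum z_i3^i)=\sum z_i3^{-i-1}$, where $z_i\in\{0,1,2\}$. This map is continuous. It sends the $n$-balls onto the intervals $[i3^{-n},(i+1)3^{-n}]$, carrying $\lambda$ to Lebesgue measure. Each irrational number in $[0,1]$ has exactly one preimage. Put
$$ H=\rho^{-1}\{t_1,\dots,t_d\},\qquad f(z)=|\{j\colon t_j<\rho(z)\}|\bmod2,\qquad\omega=0, $$
and let $x=x_t$ be the restriction of $f$ to $\Z$. It is a Borel function of $t$.

We have $\rho(\Z)\subseteq\Q$, and adding an integer to $z\notin\Z$ changes only finitely many digits. Since the $t_j$ and their nonzero differences are irrational, (a) holds. For large $n$, the integral of $f$ over an $n$-ball lies in $\pm t_j+\Z[1/3]$ if the ball contains $\rho^{-1}(t_j)$, and in $\Z[1/3]$ if the ball misses $H$. So (b) holds, and Proposition~\ref{prop:code} gives regularity and the formula for $\Gamma(x)$. By \eqref{eq:rank} the rank is at least $K$.

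For the reverse inequality, use the sets $U_n$ of Proposition~\ref{prop:code}. Since the orbit of $x$ is dense, $U_n$ is the closure of $\{\sigma^kx\colon3^n\mid k\}$, and the sets $\sigma^rU_n$, $0\leq r<3^n$, partition $X_x$. Splitting $U_n$ according to the word $y[0,3^n)$ gives a refining sequence of Kakutani--Rokhlin partitions. Given $L$, for large $n$ all points of $U_n$ agree with $x$ on $[-L,L]+3^n\Z$. Then any two points of one atom agree on $[-L,L]$. So the bases decrease to $\{x\}$, and the partitions generate the topology.

It remains to count the towers. If $3^n\mid k$ and $0\leq r<3^n$, then $\rho(k+r)=\rho(k)+\rho(r)$, with $\rho(k)\in[0,3^{-n}]\cap\Q$ and $\rho(r)\in3^{-n}\Z$. The $d$ irrational numbers $t_j\bmod3^{-n}$ cut $[0,3^{-n}]$ into $K$ intervals, and the word $x[k,k+3^n)$ depends only on which of them contains $\rho(k)$. So there are at most $K$ towers.
\end{proof}

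We use two known facts about treeability. First, treeability passes downward under Borel reductions between countable Borel equivalence relations, and hyperfinite relations are treeable \cite[Section 3]{JKL}. Second, if a non-amenable countable group has an infinite amenable normal subgroup, then none of its free Borel actions preserving a probability measure has a treeable orbit relation. This is due to Gaboriau \cite{Gab}; see also \cite{KM}.

\begin{theorem}\label{thm:ranklower}
Orbit equivalence of regular $\{0,1\}$-Toeplitz subshifts of topological rank $K$ is not smooth for $K\geq2$, and not virtually treeable for $K\geq3$.
\end{theorem}

\begin{proof}
View $\Omega$ as a conull Borel subset of $(\R/\Z)^d$. The group
$$ \Delta=(\Z[1/3]/\Z)^d\rtimes\GL(d,\Z) $$
acts on $\Omega$ by affine maps and preserves Lebesgue measure. By rational independence the action is free, and $t_1,\dots,t_d$ is a basis of the free abelian group $\Gamma(x_t)/\Z[1/3]$. Hence $\Gamma(x_s)=\Gamma(x_t)$ if and only if $s\in\Delta t$. So $t\mapsto X_{x_t}$ is a Borel reduction of the orbit relation of $\Delta$ to orbit equivalence.

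A free action of an infinite countable group preserving a probability measure has no Borel transversal, so the orbit relation is not smooth. If $d\geq2$, then $\Delta$ is non-amenable and has the infinite abelian normal subgroup $(\Z[1/3]/\Z)^d$. The two facts above finish the proof.
\end{proof}

Theorems~\ref{thm:rankupper} and~\ref{thm:ranklower} together give Theorem~\ref{thm:rank}.

\end{document}
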